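# The stationary fluctuation theorem for flows ruled by the Boltzmann master equation, and its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The particle and energy currents of an open dilute gas are studied in the steady state of the master equation underlying the fluctuating Boltzmann equation. Neither the particle number nor the velocity is cut off, and the driving and the collision rates may be arbitrarily large. Under explicit conditions on the one-particle motion, the steady state is shown to exist, the cumulant generating function is shown to be analytic on an explicit domain, and a large-deviation principle is proved for all values of the currents. The current fluctuation theorem holds without restriction if and only if the reference bath is a hottest one. Otherwise, it fails at the mean current when the ratio of the highest temperature to the reference temperature exceeds 2, and at arbitrarily small currents when this ratio exceeds 3.

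## I. Introduction

Boltzmann's equation gives the mean evolution of a dilute gas. The fluctuations around this mean can be described by a master equation for the numbers of particles in cells of the one-particle phase space [1]. Gaspard extended this equation to gases in contact with reservoirs and a thermalizing surface, and proved a time-reversal identity for its generator modified by counting parameters [2]. By identifying the cumulant generating function $Q$ of the steady-state currents with the leading eigenvalue of that operator, he obtained

$$Q(\boldsymbol\lambda)=Q(\mathbf A-\boldsymbol\lambda),\qquad I(-\mathbf J)-I(\mathbf J)=\mathbf A\cdot\mathbf J. \tag{1}$$

Here $\mathbf A$ denotes the affinities, and $e^{-tI(\mathbf J)}$ is the asymptotic probability of the time-averaged currents $\mathbf J$. The existence of the steady state and of the leading eigenvalue, and the identification of the latter with $-Q$, were assumed.

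These steps are automatic for finite state spaces [3], but not when the stored energy or particle number is unbounded. Solvable models show that boundary terms in time can then invalidate Eq. (1) [4]. For a Brownian particle between two thermostats, Visco found that the relation may hold everywhere, only near zero current, or not even there [5].

Rigorous results include local large-deviation principles for anharmonic chains [6], and global ones for harmonic networks [7] and for the entropy production of diffusions [8]. The general theory for countable Markov chains [9] assumes a Lyapunov or hypercontractivity condition and a fixed initial state. For gases, collisionless effusion has been solved [10], while work on large deviations with collisions concerns closed systems over finite times [11]. Positive recurrence has recently been proved for weakly reversible reaction networks [12]. This applies to finitely many cells and does not address currents.

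The aim of this paper is to decide when Eq. (1) holds in the steady state of the colliding gas. The operator identity is that of Ref. [2], and the role of boundary terms is known from Refs. [4,5,7]. What is new is the control of the interacting gas arbitrarily far from equilibrium, which leads to a necessary and sufficient criterion. In particular, Eq. (1) is false for an arbitrary choice of the reference reservoir. The main tool is an estimate whose constants do not depend on the collision rates.

Section II presents the master equation and the hypotheses. Section III contains the theorems, their proofs and their consequences. Section IV concludes. The main estimate is proved in Appendix A, and the hypotheses are checked on examples in Appendix B.

## II. The master equation of the open gas

The one-particle phase space is divided into countably many cells $\alpha$. Reversing the velocity gives the cell $\alpha^{\rm T}$, with the same energy $\epsilon_\alpha\ge0$. A configuration $\mathbf N=\{N_\alpha\}$ has $n=\sum N_\alpha<\infty$ particles and energy $E=\sum\epsilon_\alpha N_\alpha$. The empty configuration is written $\emptyset$. The letters $c,C$ denote positive constants that may change from line to line.

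### A. In the bulk

A particle moves from $\alpha$ to $\alpha'$ at the rate $N_\alpha W(\alpha,\alpha')$. A collision $\alpha\gamma\to\alpha'\gamma'$ occurs at the rate $N_\alpha(N_\gamma-\delta_{\alpha\gamma})W^{\rm C}(\alpha\gamma,\alpha'\gamma')$ and conserves energy.

### B. At the boundaries

There are finitely many reservoirs $s=1,2,\dots$, with inverse temperatures $\beta_s=(k_{\rm B}T_s)^{-1}$ and mean occupation numbers $f_s(\alpha)=e^{\zeta_s-\beta_s\epsilon_\alpha}$. A particle leaves the cell $\alpha$ for the reservoir $s$ at the rate $N_\alpha k_s(\alpha)$. A particle enters $\alpha$ from $s$ at the rate $k_s(\alpha^{\rm T})f_s(\alpha)$.

The rates $W$ include scattering by the walls as well as free flight. Any energy gained in these moves is supplied by a surface $s=0$ at the inverse temperature $\beta_0$. The reservoirs and the surface are called *baths*, and we suppose that there are at least two. If all the moves conserve energy, then $s=0$ is not a bath and $\beta_0>0$ is an auxiliary number. We denote a hottest bath by $h$, and put

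$$M_\alpha=e^{-\beta_0\epsilon_\alpha},\quad k=\sum_sk_s,\quad R_\alpha=k(\alpha)+\sum_{\alpha'}W(\alpha,\alpha'),\quad \nu=\sum_{s,\alpha}k_s(\alpha^{\rm T})f_s(\alpha).$$

### C. The hypotheses

**(H1) Microreversibility.** As in Ref. [2], $M_\alpha W(\alpha,\alpha')=M_{\alpha'}W(\alpha'^{\rm T},\alpha^{\rm T})$ and $R_\alpha=R_{\alpha^{\rm T}}$. The rate $W^{\rm C}$ is unchanged when the initial and final pairs are exchanged, and also when the four velocities are reversed.

**(H2) Growth.** The number of cells below a given energy, the rate $R_\alpha$, and the total collision rate of a pair are bounded by polynomials in the energies.

**(H3) Escape.** There are numbers $U_\alpha\ge c$, tending to infinity with $\epsilon_\alpha$, such that every bounded function $g$ of the cell satisfies

$$\mathcal F(g)\equiv\sum_{\alpha\alpha'}M_\alpha W(\alpha,\alpha')(g_\alpha-g_{\alpha'})^2+\sum_\alpha M_\alpha k(\alpha)g_\alpha^2\ \ge\ \sum_\alpha M_\alpha U_\alpha g_\alpha^2. \tag{2}$$

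The last hypothesis says that fast particles can carry energy between the baths.

**(H4) Communication.** There are energies $\xi_j\uparrow\infty$ with $\xi_{j+1}/\xi_j\to1$ and the following property. For every $j$ and every ordered pair of baths $(s,s')$, distinct or not, a lone particle can enter and leave by a sequence of at most $C$ transitions, called a *passage*, in which:

- one transition, the *loading*, takes the energy $\xi_j+O(1)$ from $s$, at a rate at least $ce^{-\beta_s\xi_j}$;
- a later one gives the energy $\xi_j+O(1)$ to $s'$, and the remaining ones exchange energies $O(1)$;
- every transition other than the loading has a rate at least $c(1+R_\alpha)$ if it leaves the cell $\alpha$, and at least $c$ if it is an entry.

Neither (H3) nor (H4) involves the collisions. Appendix B proves (H3) for the chains of cells used in Ref. [2], and for containers of any shape made of cubic cells with partly diffuse walls. It also gives cases of both kinds in which (H4) holds.

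## III. The stationary symmetry relation and its consequences

### A. The theorem

Let $G^E_s(t)$ and $G^N_s(t)$ be the energy and the number of particles received from the bath $s$ during $[0,t]$. We choose a reference bath $b$ for energy and a reference reservoir $b'$ for particles. In Ref. [2], both are the right-hand reservoir. The vector $\mathbf G\in\mathbb R^d$ collects all the exchanges except $G^E_b$ and $G^N_{b'}$.

The counting parameters $\boldsymbol\lambda$ are $\lambda_s$ for energy and $\chi_s$ for particles, with the convention $\lambda_b=\chi_{b'}=0$. The affinities are $A_s^E=\beta_b-\beta_s$ and $A^N_s=\zeta_s-\zeta_{b'}$. With $\langle\cdot\rangle$ the steady-state average, we define

$$Z_t(\boldsymbol\lambda)=\big\langle e^{-\boldsymbol\lambda\cdot\mathbf G(t)}\big\rangle,\qquad Q(\boldsymbol\lambda)=-\lim_{t\to\infty}t^{-1}\ln Z_t(\boldsymbol\lambda).$$

We also introduce two open convex sets containing the origin:

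$$\mathcal D=\{\lambda_{s'}-\lambda_s<\beta_s\text{ for all baths }s,s'\},\qquad \mathcal D_{\rm st}=\mathcal D\cap\{\lambda_s<\beta_h\text{ for all baths }s\}.$$

**Theorem 1.** *Assume (H1)–(H3).*

*(a) There is a unique stationary distribution $\pi$. It is approached exponentially fast in total variation from every configuration. Moreover, $\langle(n!)^\theta e^{\kappa E}\rangle<\infty$ for all $\theta<1$ and $\kappa<\beta_h$.*

*(b) There is a convex function $\Lambda$ on $\mathcal D$, jointly analytic in $\boldsymbol\lambda$ and the reservoir parameters, such that*

$$\Lambda(\boldsymbol\lambda)=\Lambda(\mathbf A-\boldsymbol\lambda). \tag{3}$$

*For each $\boldsymbol\lambda\in\mathcal D_{\rm st}$,*

$$Z_t(\boldsymbol\lambda)=Ce^{\Lambda(\boldsymbol\lambda)t}\,[1+O(e^{-ct})],\qquad\text{so that}\quad Q=-\Lambda. \tag{4}$$

*(c) If (H4) also holds, then $Z_t(\boldsymbol\lambda)=\infty$ for all $t\ge1$ whenever $\boldsymbol\lambda\notin\mathcal D$ or some $\lambda_s>\beta_h$.*

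### B. Proof of the theorem

In the first three steps all the exchanges are counted, so that $\lambda_b$ and $\chi_{b'}$ are free. We use the semigroup

$$K_t^{\boldsymbol\lambda}\phi(\mathbf N)=\mathbb E_{\mathbf N}\big[e^{-\boldsymbol\lambda\cdot\mathbf G(t)}\phi(\mathbf N(t))\big],$$

whose generator is the adjoint of the modified operator of Ref. [2].

#### 1. Time reversal and irreducibility

Let $\omega(\mathbf N)=\prod_\alpha1/N_\alpha!$ and $\eta=\omega e^{-\beta_0E}$. Let $\mathbf a$ have energy components $-\beta_s$ and particle components $\zeta_s$. Since $\omega(\mathbf N)N_\alpha=\omega(\mathbf N-\alpha)$, hypothesis (H1) shows that each transition, of rate $w$ and exchanges $\Delta\mathbf G$, satisfies

$$\omega(\mathbf N)\,w(\mathbf N\to\mathbf N')=e^{\mathbf a\cdot\Delta\mathbf G}\,\omega(\mathbf N')\,w(\mathbf N'^{\rm T}\to\mathbf N^{\rm T}). \tag{5}$$

The total jump rate satisfies $\Gamma(\mathbf N)=\Gamma(\mathbf N^{\rm T})$. Multiplying Eq. (5) along a path and summing over paths gives the identity of Ref. [2] in the form

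$$K_t^{\boldsymbol\lambda}(\emptyset,\emptyset)=K_t^{\mathbf a-\boldsymbol\lambda}(\emptyset,\emptyset). \tag{6}$$

By the conservation laws, this matrix element does not change if a constant is added to all the $\lambda_s$, or to all the $\chi_s$.

The process makes finitely many jumps in finite time. Indeed, if $f_s=M$ for all $s$, Eq. (5) shows that $\eta\Gamma$ is an invariant measure of the jump chain. This measure is positive and, by (H2), finite, so every state is recurrent and there is no explosion. Other values of $f_s$ only replace the Poisson process of entries on $[0,t]$ by one with an equivalent law.

For irreducibility, note that (H1) gives

$$\sum_\alpha M_\alpha W(\alpha,\alpha')=M_{\alpha'}\big[R_{\alpha'}-k(\alpha'^{\rm T})\big]. \tag{7}$$

Let $S$ be the set of cells from which no exit can be reached. The finite flux $\sum_{\alpha\in S}M_\alpha R_\alpha$ leaving its cells lands entirely in $S$. By Eq. (7), no other flux can then enter $S$. Hence $\mathcal F(1_S)=0$, and $S$ is empty by (H3). Every configuration can thus be emptied and, by Eq. (5), reached from $\emptyset$. All the matrix elements of $K_t$ are therefore positive for $t>0$.

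#### 2. Compactness

For $\boldsymbol\lambda\in\mathcal D$, we can choose $\kappa$ with

$$\max_s\lambda_s<\kappa<\min_s(\beta_s+\lambda_s),\qquad\text{and we set}\quad p=\frac{\beta_0}{\kappa-\lambda_0}\in(1,\infty). \tag{8}$$

If $s=0$ is not a bath, then $G_0^E=0$ and we take $\lambda_0=\kappa-\beta_0/2$. For $0<\theta<1$, let $\mathcal B$ be the Banach space with the norm

$$\|\phi\|^p=\sum_{\mathbf N}n!\,\omega(\mathbf N)\left|\frac{\phi(\mathbf N)}{V_{\theta\kappa}(\mathbf N)}\right|^p,\qquad V_{\theta\kappa}=(n!)^\theta e^{\kappa E}.$$

Since $n!\,\omega\ge1$, and by the multinomial formula and (H2), we have

$$|\phi|\le\|\phi\|\,V_{\theta\kappa},\qquad V_{\theta'\kappa'}\in\mathcal B\quad\text{if }\theta'<\theta,\ \kappa'<\kappa. \tag{9}$$

The function $\mathcal U(\mathbf N)=\sum_\alpha U_\alpha N_\alpha$ has finite sublevel sets. Appendix A proves the main estimate

$$\|K_t\phi\|^p+c\int_0^t\|\mathcal U^{1/p}K_\tau\phi\|^p\,d\tau\le e^{Ct}\|\phi\|^p. \tag{10}$$

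Its constants are independent of $W^{\rm C}$, and locally uniform in $\boldsymbol\lambda$ and the reservoir parameters.

Since $K_t(\mathbf N,\mathbf N)\ge e^{-\Gamma(\mathbf N)t}$, Eq. (10) implies $K_t1_{\mathbf N}\to1_{\mathbf N}$ in norm as $t\to0$. By density, the semigroup is strongly continuous.

Now let $\|\phi\|\le1$. By Eq. (10), there is a time $\tau\in[0,1]$ with $\|\mathcal U^{1/p}K_\tau\phi\|\le C$. For any $L$, the function $K_\tau\phi$ is then within $CL^{-1/p}$ of a fixed closed ball $B_L$ in the finite-dimensional space of functions supported in $\{\mathcal U\le L\}$. Consequently, $K_1\phi$ is within $CL^{-1/p}$ of the compact set $\{K_u\psi:0\le u\le1,\ \psi\in B_L\}$. As $L$ is arbitrary, $K_1$ is compact.

#### 3. The leading eigenvalue

We use Jentzsch's theorem [13]. A compact operator on a weighted $\ell^p$ space whose matrix elements are all positive has a positive, algebraically simple eigenvalue that exceeds the rest of the spectrum in modulus. The corresponding right and left eigenvectors $\psi,\tilde\psi$ are positive.

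Write this eigenvalue of $K_1$ as $e^\Lambda$, and normalize $\tilde\psi(\psi)=1$. Since $K_t$ commutes with $K_1$ and is strongly continuous, $K_t\psi=e^{\Lambda t}\psi$. Hence, in operator norm,

$$K_t=e^{\Lambda t}\big[\psi\otimes\tilde\psi+O(e^{-ct})\big]. \tag{11}$$

In particular, $\Lambda=\lim t^{-1}\ln K_t(\emptyset,\emptyset)$. Thus $\Lambda$ does not depend on $\kappa$ or $\theta$, and it is convex by Hölder's inequality.

The set $\mathcal D$ is invariant under $\boldsymbol\lambda\to\mathbf a-\boldsymbol\lambda$, and Eq. (6) gives $\Lambda(\boldsymbol\lambda)=\Lambda(\mathbf a-\boldsymbol\lambda)$. Adding $\beta_b$ to the energy components of $\mathbf a$ and $-\zeta_{b'}$ to its particle components turns $\mathbf a$ into $\mathbf A$. This proves Eq. (3).

For analyticity, shift the $\lambda_s$ so that $\lambda_0=0$. The space $\mathcal B$ can then be kept fixed locally. The path expansion of $e^{\nu t}K_t$ is a series, with nonnegative coefficients, in the entry weights $f_se^{-\lambda_s\epsilon-\chi_s}$ and the exit weights $e^{\lambda_s\epsilon+\chi_s}$. For complex parameters, it is dominated by the same series at their real parts. By Eq. (10) and Vitali's theorem, $K_1$ is locally bounded with analytic matrix elements, and is therefore analytic. A simple isolated eigenvalue of an analytic family is analytic [14].

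#### 4. The stationary average

At $\boldsymbol\lambda=0$, Eq. (8) allows any $\kappa\in(0,\beta_h)$. The constant function belongs to $\mathcal B$ and $K_t1=1$. Hence $\Lambda(0)=0$, and $\pi=\tilde\psi/\tilde\psi(1)$ is a stationary distribution. Equations (9) and (11) give

$$|K_t\phi(\mathbf N)-\pi(\phi)|\le CV_{\theta\kappa}(\mathbf N)\,e^{-ct}\sup|\phi|,$$

which proves convergence and uniqueness. The same $\pi$ is thus a continuous functional on $\mathcal B$ for every $\theta\in(0,1)$ and $\kappa\in(0,\beta_h)$. The second part of Eq. (9) gives the moments in (a).

Now restore $\lambda_b=\chi_{b'}=0$. Equation (8) then forces $\kappa>0$, so that $1\in\mathcal B$. If $\boldsymbol\lambda\in\mathcal D_{\rm st}$, we can also take $\kappa<\beta_h$. By (a) and the first part of Eq. (9), $\pi$ is continuous on $\mathcal B$, whatever the value of $p$. Inserting Eq. (11) into $Z_t=\pi(K_t1)$ proves Eq. (4).

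#### 5. The divergences

Consider a sequence of $L$ transitions ending at $\emptyset$, with rates $w_i$, out of states with total rates $\Gamma_i$. Since $\Gamma_i\ge\nu$, the probability that exactly these transitions occur during $[0,t]$, for $t\ge1$, is at least

$$c_L\,e^{-\nu t}\prod_iw_i/\Gamma_i. \tag{12}$$

A lone particle has $\Gamma=\nu+R_\alpha$. For a passage of type $(s,s')$, the product in Eq. (12) is therefore at least $ce^{-\beta_s\xi_j}$. Summing over an infinite subsequence of distinct passages gives

$$K_t(\emptyset,\emptyset)\ge c\,e^{-\nu t}\sum_je^{-(\beta_s+\lambda_s-\lambda_{s'})\xi_j}, \tag{13}$$

with $c$ locally uniform in $\boldsymbol\lambda$. As $Z_t\ge\pi(\emptyset)K_t(\emptyset,\emptyset)$, we find $Z_t=\infty$ outside $\mathcal D$.

Next, choose indices $j_s$ for some of the baths $s\ne b$. Let $\boldsymbol\xi\in\mathbb R^d$ have the corresponding energy components $\xi_{j_s}$ and no others, and let $|\boldsymbol\xi|$ be their sum. Starting from $\emptyset$, run the passages of types $(h,s)$ one after another, stopping each just after its loading. This leads to a configuration $\mathbf N_*$.

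Stationarity implies $\pi(\mathbf N')\Gamma(\mathbf N')\ge\pi(\mathbf N)w(\mathbf N\to\mathbf N')$, and the total rates met on the way are polynomially bounded in $|\boldsymbol\xi|$. Hence $\pi(\mathbf N_*)\ge c(1+|\boldsymbol\xi|)^{-C}e^{-\beta_h|\boldsymbol\xi|}$. Applying Eq. (12) to the remaining parts of the passages, we obtain in the steady state

$$\mathrm{Prob}\big\{\mathbf N(1)=\emptyset,\ \mathbf G(1)=-\boldsymbol\xi+O(1)\big\}\ge c\,(1+|\boldsymbol\xi|)^{-C}e^{-\beta_h|\boldsymbol\xi|}. \tag{14}$$

With a single bath $s$, this gives $Z_t\ge ce^{-\nu t}(1+\xi_j)^{-C}e^{(\lambda_s-\beta_h)\xi_j}$ for every $j$. Thus $Z_t=\infty$ if $\lambda_s>\beta_h$. Q.E.D.

### C. The current fluctuation theorem

**Theorem 2.** *Assume (H1)–(H4). In the steady state, $\mathbf G(t)/t$ obeys a large-deviation principle on all of $\mathbb R^d$, with the finite and differentiable rate function*

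$$I(\mathbf J)=\sup_{\boldsymbol\lambda\in\mathcal D_{\rm st}}\big[-\boldsymbol\lambda\cdot\mathbf J-\Lambda(\boldsymbol\lambda)\big]. \tag{15}$$

*(a) If $T_b=T_h$, the two relations (1) hold for all $\boldsymbol\lambda$ and all $\mathbf J$. If $T_b<T_h$, each of them is violated.*

*(b) The relation for $I$ holds at the mean current if and only if $T_h\le2T_b$. If $T_h>2T_b$, then $Q(\mathbf A)=-\infty$, whereas $Q(0)=0$.*

*(c) The relation for $I$ holds near $\mathbf J=0$ if $T_h<3T_b$. It is violated in every neighborhood of $\mathbf J=0$ if $T_h>3T_b$.*

#### 1. The initially empty container

Supermultiplicativity gives $e^\Lambda\ge K_1(\emptyset,\emptyset)$. By Eq. (13), $\Lambda$ therefore tends to infinity at every boundary point of $\mathcal D$.

The energy parameters are bounded on $\mathcal D$, because $-\beta_s<\lambda_s<\beta_b$. Repeating a fixed passage between two reservoirs $L$ times in Eq. (12) gives $\Lambda\ge L\max_s|\chi_s|-C_L$ for every $L$. Thus $\Lambda$ grows superlinearly in the unbounded directions of $\mathcal D$.

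It follows that $\Lambda$ is strictly convex. If it were affine on a segment, analyticity would make it affine on the whole intersection of that line with $\mathcal D$, contrary to these growth properties. Hence

$$I_0(\mathbf J)=\sup_{\boldsymbol\lambda\in\mathcal D}\big[-\boldsymbol\lambda\cdot\mathbf J-\Lambda(\boldsymbol\lambda)\big]$$

is finite and is attained at a unique point $\boldsymbol\lambda(\mathbf J)$. This point depends continuously on $\mathbf J$ and is characterized by $\mathbf J=-\nabla\Lambda$. Equation (3) gives

$$I_0(-\mathbf J)=I_0(\mathbf J)+\mathbf A\cdot\mathbf J,\qquad\boldsymbol\lambda(-\mathbf J)=\mathbf A-\boldsymbol\lambda(\mathbf J). \tag{16}$$

By Eqs. (11) and (13), $t^{-1}\ln K_t1(\emptyset)$ tends to $\Lambda$ on $\mathcal D$ and to $+\infty$ elsewhere. This limit is finite near the origin, lower semicontinuous, differentiable on its domain, and steep at the boundary. These are the hypotheses of the Gärtner–Ellis theorem [15]. The process started from $\emptyset$ thus obeys the large-deviation principle with rate function $I_0$.

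#### 2. The steady state

The upper bound with the function (15) is the Chebyshev bound of the same theorem. It requires only Eq. (4), which holds near the origin.

For the lower bound, we use convex duality. The conjugate of a sum of convex functions whose domains share an interior point is the infimal convolution of their conjugates, and the infimum is attained [16]. Applied to $\Lambda$ and the constraints $\lambda_s\le\beta_h$, this gives

$$I(\mathbf J)=\min_{\mathbf y}\big[I_0(\mathbf J+\mathbf y)+\beta_h|\mathbf y|\big], \tag{17}$$

where $\mathbf y$ has nonnegative energy components and zero particle components.

Take a minimizer $\mathbf y$. If $\mathbf y=0$, the lower bound follows from $\pi(\emptyset)>0$. Otherwise, since $\xi_{j+1}/\xi_j\to1$, we can choose $\boldsymbol\xi=t\mathbf y+o(t)$ in Eq. (14). That event has probability at least $e^{-\beta_h|\mathbf y|t-o(t)}$ and leaves the container empty. Over the remaining time, the current lies in any given ball around $\mathbf J+\mathbf y$ with probability at least $e^{-tI_0(\mathbf J+\mathbf y)-o(t)}$. The Markov property gives the lower bound.

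#### 3. The range of the symmetry

The supremum (15) is unchanged if the constraints $\lambda_s<\beta_h$ are replaced by $\lambda_s\le\beta_h$. We call a point of $\mathcal D$ *admissible* if it satisfies the latter. The supremum is attained at a unique admissible point $\boldsymbol\lambda_*(\mathbf J)$, so $I$ is differentiable with $\nabla I=-\boldsymbol\lambda_*$. Moreover,

$$I(\mathbf J)\le I_0(\mathbf J),\quad\text{with equality if and only if }\boldsymbol\lambda(\mathbf J)\text{ is admissible.} \tag{18}$$

(a) If $\beta_b=\beta_h$, then $\mathcal D_{\rm st}=\mathcal D$ and $I=I_0$. Theorem 1 and Eq. (16) give Eq. (1), with $Q=-\infty$ outside $\mathcal D$.

If $\beta_b>\beta_h$, take $\chi_s=0$ and $\lambda_s=x$ for all $s\ne b$, where

$$\max(\beta_h,\beta_b-2\beta_h)<x<\beta_b.$$

This point belongs to $\mathcal D$ and is not admissible, while $\mathbf A-\boldsymbol\lambda\in\mathcal D_{\rm st}$. Hence $Q(\boldsymbol\lambda)=-\infty$ and $Q(\mathbf A-\boldsymbol\lambda)$ is finite. At $\mathbf J=-\nabla\Lambda(\boldsymbol\lambda)$, Eqs. (16) and (18) give $I(-\mathbf J)-I(\mathbf J)>\mathbf A\cdot\mathbf J$.

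(b) The mean current $\bar{\mathbf J}=-\nabla\Lambda(0)$ has $\boldsymbol\lambda(\bar{\mathbf J})=0$ and $\boldsymbol\lambda(-\bar{\mathbf J})=\mathbf A$. By Eq. (18), the relation holds there exactly when $\mathbf A$ is admissible, that is, when $\beta_b-\beta_h\le\beta_h$. Otherwise $Q(\mathbf A)=-\infty$ by Theorem 1(c).

(c) We have $\boldsymbol\lambda(0)=\mathbf A/2$. If $\beta_b<3\beta_h$, this point lies in $\mathcal D_{\rm st}$, so that $I=I_0$ near the origin. If $\beta_b>3\beta_h$, it is not admissible. Then

$$I(-\mathbf J)-I(\mathbf J)=2\boldsymbol\lambda_*(0)\cdot\mathbf J+o(\mathbf J),\qquad 2\boldsymbol\lambda_*(0)\ne\mathbf A.$$

Q.E.D.

### D. Response coefficients and finer partitions

The violations do not affect the cumulants. By Eq. (A1) below, $Z_t=\pi(e^{\lambda_0E}K_t'e^{-\lambda_0E})$, where $K'_t$ acts on a fixed space $\mathcal B$. By Theorem 1(a) and the analyticity of $K'_1$, Eq. (4) holds uniformly for complex $\boldsymbol\lambda$ near zero, with an analytic nonvanishing prefactor. All the cumulants of $\mathbf G(t)$ per unit time therefore converge, and their limits are analytic in the reservoir parameters. The Green–Kubo, Onsager and nonlinear response relations obtained by differentiating Eq. (3) at equilibrium [17] are thus valid under (H1)–(H3), for any reference bath.

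The symmetry also survives the refinement of the cells. In the cubic model of Appendix B, fix the temperatures and the density ratios. Let $\Delta r,\Delta v\to0$, while the overall density and the collision rates vary arbitrarily. Take $\theta=1/p$ in Eq. (A4), and add $\zeta_1/p$ to every $\chi_s$, which leaves $\Lambda$ unchanged. Together with $K_t(\emptyset,\emptyset)\ge e^{-\nu t}$, this gives

$$-\nu\le\Lambda\le S_{\rm in}+2^{p-1}S_{\rm out}\le Ce^{\zeta_1}\sum_\alpha k(\alpha)e^{-c\epsilon_\alpha}\le C\nu.$$

The last step compares two Riemann sums of Gaussian flux integrals. The constants are locally uniform on $\mathcal D$ and independent of the partition. The convex functions $\Lambda/\nu$ therefore converge along subsequences, and every limit is finite on $\mathcal D$ and satisfies Eq. (3).

## IV. Conclusions

The steady state of the coarse-grained Boltzmann gas has been constructed arbitrarily far from equilibrium, and the large deviations of its currents have been obtained for all their values. The leading eigenvalue always has the symmetry found in Ref. [2]. The stationary statistics inherit it in full exactly when the bath whose energy current is left uncounted is a hottest one. For two reservoirs, energy must therefore be counted at the colder one. For isothermal flows, any choice will do.

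Equation (17) explains the criterion. The steady state contains rare fast particles, whose energy distribution has the exponential tail of the hottest bath. They can deliver an energy of order $t$ that was acquired before the counting began. This affects the rate function only if it is cheaper than drawing the same energy from the reference bath. The thresholds 2 and 3 do not depend on the densities, the collision rates, or the geometry within (H1)–(H4).

Some questions remain. The theorems concern discrete cells and a single surface temperature, and the limits in Sec. III D have not been identified with a continuum theory. Hypothesis (H3) excludes particles at rest, as well as rows of cubic cells closed at both ends by purely specular walls. The borderline cases $\lambda_s=\beta_h$ in Theorem 1 and $T_h=3T_b$ in Theorem 2(c) have not been treated.

## Appendix A: Proof of the main estimate

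Energy conservation gives

$$K_t=e^{\lambda_0E}K_t'\,e^{-\lambda_0E}, \tag{A1}$$

where $K'_t$ has the parameters $\lambda_s-\lambda_0$. Replacing $\kappa$ by $\kappa-\lambda_0$, we may thus assume $\lambda_0=0$ and $p\kappa=\beta_0$.

Put $q=p/(p-1)$, $\delta=\theta-1/p$ and $g=\phi/(n!)^\delta$, so that $\|\phi\|^p=\sum\eta|g|^p$. Let $\hat L$ be the generator of $K_t$, expressed as an operator on $g$. For $g\ge0$ of finite support, we estimate $X=\sum\eta\,g^{p-1}\hat Lg$.

We compare $X$ with a Dirichlet form, in the manner of the Stroock–Varopoulos inequality. The refined Young inequality [18] states that, for $x,y\ge0$ and $\rho=\min(1/p,1/q)$,

$$x^{p-1}(y-x)\le\frac{y^p-x^p}{p}-\rho\,(x^{p/2}-y^{p/2})^2. \tag{A2}$$

*Collisions.* They conserve $n$ and $E$, and $\eta(\mathbf N)w(\mathbf N\to\mathbf N')$ is symmetric by (H1). By Eq. (A2), their contribution to $X$ is at most

$$\frac1p\sum\eta(\mathbf N)\,w(\mathbf N\to\mathbf N')\,[g(\mathbf N')^p-g(\mathbf N)^p]=0.$$

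*Reduction to one particle.* In the other terms we use the Mecke identity $\eta(\mathbf N+\alpha)(N_\alpha+1)=\eta(\mathbf N)M_\alpha$. Write $g_0=g(\mathbf N)$ and $g_\alpha=g(\mathbf N+\alpha)$. Dropping the negative term proportional to $\nu$, we get $X\le\sum_{\mathbf N}\eta(\mathbf N)(Y+Y_{\rm in}+Y_{\rm out})$, where

$$Y=\sum_{\alpha\alpha'}M_\alpha W(\alpha,\alpha')\,g_\alpha^{p-1}(g_{\alpha'}-g_\alpha)-\sum_\alpha M_\alpha k(\alpha)g_\alpha^p,$$

$$Y_{\rm in}=(n+1)^\delta g_0^{p-1}\sum_\alpha u^{\rm in}_\alpha g_\alpha,\qquad u^{\rm in}_\alpha=\sum_sk_s(\alpha^{\rm T})f_s(\alpha)e^{-\lambda_s\epsilon_\alpha-\chi_s},$$

$$Y_{\rm out}=(n+1)^{-\delta}g_0\sum_\alpha M_\alpha u^{\rm out}_\alpha g_\alpha^{p-1},\qquad u^{\rm out}_\alpha=\sum_sk_s(\alpha)e^{\lambda_s\epsilon_\alpha+\chi_s}.$$

Equations (A2) and (7) give

$$Y\le-\sum_\alpha M_\alpha\Big[\frac{k(\alpha)}q+\frac{k(\alpha^{\rm T})}p\Big]g_\alpha^p-\rho\sum_{\alpha\alpha'}M_\alpha W(\alpha,\alpha')\big(g_\alpha^{p/2}-g_{\alpha'}^{p/2}\big)^2. \tag{A3}$$

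*Reservoirs.* The ordinary Young inequality gives

$$Y_{\rm in}\le\frac1p\sum_\alpha M_\alpha k(\alpha^{\rm T})g_\alpha^p+\frac{S_{\rm in}}q(n+1)^{q\delta}g_0^p,$$

$$Y_{\rm out}\le\frac1{2q}\sum_\alpha M_\alpha k(\alpha)g_\alpha^p+\frac{2^{p-1}S_{\rm out}}p(n+1)^{-p\delta}g_0^p.$$

Here, omitting the terms whose denominator vanishes,

$$S_{\rm in}=\sum_\alpha M_\alpha k(\alpha^{\rm T})\Big[\frac{u^{\rm in}_\alpha}{M_\alpha k(\alpha^{\rm T})}\Big]^q\le\sum_\alpha k(\alpha)\max_{s\ge1}e^{q[\zeta_s-\chi_s-(\beta_s+\lambda_s-\kappa)\epsilon_\alpha]},$$

$$S_{\rm out}=\sum_\alpha M_\alpha k(\alpha)\Big[\frac{u^{\rm out}_\alpha}{k(\alpha)}\Big]^p\le\sum_\alpha k(\alpha)\max_{s\ge1}e^{p[\chi_s-(\kappa-\lambda_s)\epsilon_\alpha]}.$$

We used $\beta_0=p\kappa$ and $(q-1)\beta_0=q\kappa$. Both sums converge by Eq. (8) and (H2).

*Summation.* When the three bounds are added, the terms containing $g_\alpha$ sum to at most $-\frac\rho2\mathcal F(g^{p/2})$. We apply (H3), and then the Mecke identity in reverse. This yields

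$$X\le\sum_{\mathbf N}\eta\,g^p\Big[\frac{S_{\rm in}}q(n+1)^{q\delta}+\frac{2^{p-1}S_{\rm out}}p(n+1)^{-p\delta}-\frac\rho2\,\mathcal U\Big]. \tag{A4}$$

Since $0<\theta<1$, both exponents $q\delta$ and $-p\delta$ are smaller than 1. As $\mathcal U\ge cn$, the bracket is at most $C-\rho\,\mathcal U/4$.

Now kill the process when it leaves a finite set $F$ of configurations. Its semigroup $K_t^F$ is a matrix exponential. For $\phi\ge0$, the derivative of $\|K^F_t\phi\|^p$ is $pX$ evaluated at $K_t^F\phi$, so that

$$\frac d{dt}\|K_t^F\phi\|^p\le C\|K_t^F\phi\|^p-c\,\|\mathcal U^{1/p}K_t^F\phi\|^p,$$

with constants independent of $F$. Gronwall's lemma gives Eq. (10) for $K^F_t$. Since the process does not explode, $K_t^F\phi$ increases to $K_t\phi$ as $F$ exhausts the configurations. Equation (10) follows by monotone convergence, and extends to all $\phi$ because $|K_t\phi|\le K_t|\phi|$. Q.E.D.

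## Appendix B: Two classes of examples

In both classes, any collision rates obeying (H1) and (H2) are allowed.

**Chains.** In the flow operators of Ref. [2], each one-particle orbit, including its elastic reflections, is a chain of $L$ cells from a reservoir to a reservoir. The chain is traversed at the rate $v/\Delta r>0$, and the reversed chain is also present, which gives (H1). Suppose that the lengths $L$ are bounded and that the number of chains below a given energy grows polynomially.

With $g_{L+1}=0$, the Cauchy–Schwarz inequality gives

$$\sum_{i=1}^Lg_i^2\le L^2\sum_{i=1}^L(g_i-g_{i+1})^2.$$

Since $M$ is constant along a chain, (H3) holds with $U=v/(L^2\Delta r)$. Hypothesis (H4) holds if each ordered pair of reservoirs is joined by a chain at each energy $\xi_j$. For two reservoirs, this means that there are both transmitted and reflected orbits on each side.

**Cubic cells.** Let the container be a finite face-connected union of cubes. In units where $\Delta r=\Delta v=1$, the velocities belong to $(\mathbb Z+\frac12)^3$. A particle reaches the face of its cube with outward normal $\mathbf e$ at the rate $\max(\mathbf v\cdot\mathbf e,0)$. It then passes to the next cube, exits if the face is open, or is scattered if the face is a wall. At least one face is open.

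We take any normalized wall kernel $P(\mathbf v'|\mathbf v)$ that obeys reciprocity at $\beta_0$ and satisfies $P(\mathbf v'|\mathbf v)\ge a\mu(\mathbf v')$ for some $a>0$. Here $\mu(\mathbf v')\propto|\mathbf v'\cdot\mathbf e|M(\mathbf v')$ is the law of diffuse emission. Then $R_\alpha=|v_1|+|v_2|+|v_3|$, and (H1) and (H2) hold.

To prove (H3), we first note that every cell is joined to an exit by a finite path of moves, if their orientation is ignored. Indeed, at fixed $\mathbf v$ all the cubes are joined, since no component of $\mathbf v$ vanishes. Take an open face with normal $\mathbf e$. If $\mathbf v\cdot\mathbf e>0$, it provides an exit. Otherwise, at the other end of its row, the particle either exits or can be emitted with $\mathbf v'\cdot\mathbf e>0$. It follows that $g_\alpha^2\le C_\alpha\mathcal F(g)$ for each cell.

For a boundary face $F$ of a cube $x$, put $\bar g_F=0$ if it is open, and $\bar g_F=\sum\mu(\mathbf v')g(x,\mathbf v')$ if it is a wall. By Jensen's inequality,

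$$\sum_{\mathbf v\cdot\mathbf e>0}(\mathbf v\cdot\mathbf e)\,M(\mathbf v)\,[g(x,\mathbf v)-\bar g_F]^2\le\mathcal F(g)/a. \tag{B1}$$

Keeping a single velocity in this sum shows that $\bar g_F^2\le C\mathcal F(g)$. By telescoping along the row that ends at $F$, Eq. (B1) extends to every cube of that row, with a larger constant. Summing over the cubes and the six directions proves (H3) with $U_\alpha=cR_\alpha$.

Hypothesis (H4) holds, for instance, in a rectangular box whose openings do not touch its edges, with walls that are diffuse with probability $a\in(0,1)$ and specular otherwise. Take the velocities $(\pm u,\pm u,\pm u)$ with $u=j+\frac12$. Each flight, specular reflection or exit has a rate at least $(1-a)u$, while $R_\alpha=3u$.

The rows running along the sides of the box are closed at both ends. The particle can therefore follow the sides, choose the signs of its velocity at a corner, and reach any boundary face in a bounded number of steps. Loading at the surface is the diffuse emission of such a velocity for a particle arriving with $u=\frac12$, at a rate at least $ce^{-\beta_0\xi_j}$. The opposite process has a rate at least $cu$ and returns the energy to the surface. Q.E.D.
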